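\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{Unitary orthonormal bases of extremal subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popa asked whether every irreducible subfactor of integer index has a
Pimsner--Popa orthonormal basis of unitaries. We show that the answer is
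positive after tensoring with $L(\mathbb F_2)$, for every extremal
subfactor whose index is an integer exceeding an absolute constant. No
assumption is made on the depth or on the factors, and the basis can be
taken to be a cyclic group. As an application, a subfactor with such an
index is extremal if and only if its ultrapower has a unitary orthonormal
basis. The bases are obtained by a variational argument.
\end{abstract}
\maketitle

\section{Introduction}

The rows of the Fourier matrix form an orthonormal basis of the algebra
$\mathbb C^n$ consisting of unitaries. Coset representatives play the same
role for an inclusion of group algebras. Pimsner and Popa \cite{PP1} showed
that every inclusion $N\subset M$ of II$_1$ factors of integer index $n$
has an orthonormal basis with $n$ elements. One would like to know whether
these elements can be chosen unitary when there is no group to supply them.

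\begin{qn}[Popa {\cite[\S3.5]{P19}}]\label{q}
Does every irreducible subfactor of integer index have a unitary
orthonormal basis?
\end{qn}

The question is also asked for extremal subfactors \cite[\S8]{BB}. The
known positive results rely on special structure. Crann, Kribs and Pereira
\cite{CKP} treated regular subfactors, confirming a conjecture of Bakshi
and Gupta \cite{BGp}. Depth two subfactors were treated by Bakshi and Guin
\cite{BGn} when $N'\cap M$ is simple, and by Bakshi and Bhat \cite{BB} when
$N'\cap M$ is abelian and a superextremality condition holds. These proofs
reduce to explicit bases of finite dimensional inclusions. For arbitrary
extremal subfactors of index greater than $4$, C\'aceres \cite{C} recently
determined the scalars of the form $E_N(p)$ with $p$ a projection. This
yields, in particular, a unitary orthogonal to $N$.

Here we construct full bases with no hypothesis on the depth or on the
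factors.

\medskip\noindent\textbf{Theorem A.} \emph{There is an absolute constant
$n_0$ with the following property. Let $N\subset M$ be an extremal
inclusion of II$_1$ factors of integer index $n\ge n_0$, and let $Q$ be a
II$_1$ factor containing $L(\mathbb F_2)$. Then $N\ot Q\subset M\ot Q$ has
a unitary orthonormal basis. It can be chosen of the form
$\{1,w,\dots,w^{n-1}\}$ with $w^n=1$.}\medskip

Tensoring with $Q$ does not change the standard invariant. So for
$n\ge n_0$ every extremal standard invariant of index $n$, amenable or not,
belongs to a subfactor with a unitary orthonormal basis. A cyclic basis is
two-sided, so the same applies to Jones' question on two-sided orthonormal
bases (see \cite[Question D]{BGn}). Without the factor $Q$ we obtain the
following characterization.

\medskip\noindent\textbf{Theorem B.} \emph{For an inclusion $N\subset M$ of
II$_1$ factors of integer index $n\ge n_0$, and a free ultrafilter $\omega$
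on $\mathbb N$, the following are equivalent.
\begin{itemize}
\item[(i)] $N\subset M$ is extremal.
\item[(ii)] $N\ot L(\mathbb F_2)\subset M\ot L(\mathbb F_2)$ has a unitary
orthonormal basis.
\item[(iii)] For every $\eta>0$ there are unitaries $u_1,\dots,u_n\in M$
with $\|E_N(u_a^*u_b)\|_2<\eta$ for $a\ne b$.
\item[(iv)] $N^\omega\subset M^\omega$ has a unitary orthonormal basis.
\end{itemize}}\medskip

These results do not settle Question \ref{q} in full. We do not treat
indices below $n_0$, which we have not computed, and in $M$ itself the
orthogonality is only approximate.

\emph{Section 2} contains preliminaries. In \emph{Section 3} we use free
circular elements of $Q$ to build a category whose only symmetries are
Temperley--Lieb diagrams, in the spirit of \cite{Sh,GJS}. A unitary basis
corresponds to a unitary $U$ whose partial transpose $U^\Gamma$ is also
unitary. In \emph{Section 4} we therefore consider the function
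$\|U^\Gamma-V\|_2^2$ on pairs of unitaries, and express its second
variation on a square lattice. \emph{Sections 5} and \emph{6} contain the
main estimate: if a pair minimizes this function up to a linear term of
size $\sigma$, then $\|U^\Gamma-V\|_2=O(\sigma^{9/16})$. Because
$9/16>1/2$, the Borwein--Preiss principle then produces an exact solution.
This is done in \emph{Section 7}, where we also prove Theorem B.

The Borwein--Preiss principle is applied to a fractional power of an energy
in the same way in \cite{C}. There the second variation is controlled by a
dimension count, whereas we use explicit test vectors. These are related to
the shifts in Vergnioux's quantum Cayley trees \cite{V}. The idea of
solving equations by showing that non-solutions are unstable appears in
Frankel's intersection theorem \cite{F}, in the almost Hadamard conjecture
of Banica and Nechita \cite{BN}, and in \cite{MS}.

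\section{Preliminaries}

Let $N\subset M$ be II$_1$ factors with trace $\tau$ and index
$n\in\mathbb N$. We write $e$ for the Jones projection, $M_1$ for the basic
construction and $J$ for the conjugation of $L^2(M)$.

\begin{defn}
A \emph{unitary orthonormal basis} is a family of unitaries
$u_1,\dots,u_n\in M$ with $E_N(u_a^*u_b)=0$ for $a\neq b$.
\end{defn}

The projections $u_aeu_a^*$ are then orthogonal and have trace $1/n$. They
add up to $1$, so the family is a Pimsner--Popa basis.

The inclusion is \emph{extremal} if $E_{M'\cap M_1}(e)=1/n$. Irreducible
inclusions are extremal. Extremality passes to corners, to the downward
basic construction and to $N\subset M_1$; see \cite{PP1,PP2} and
\cite[1.2.5]{P94}. The last fact says that $x\mapsto Jx^*J$ preserves the
trace of $N'\cap M_1$. We also use Popa's relative Dixmier theorem
\cite{P99}: for $x\in M_1$, the element $E_{N'\cap M_1}(x)$ lies in the
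norm closed convex hull of the $v^*xv$ with $v\in N$ unitary.

\begin{prop}\label{frame}
If $N\subset M$ is extremal, there is a sequence $(m_j)$ in $M$ with
$\sum m_jem_j^*=1=\sum m_j^*em_j$, both series converging in norm.
\end{prop}

\begin{proof}
Write $\mathsf E=E_{N'\cap M_1}$. For a finite family put
$R=\sum m_jem_j^*$ and $L=\sum m_j^*em_j$. For $x\in N'\cap M_1$ we have
$n\tau(xmem^*)=\langle x\hat m,\hat m\rangle$, and hence
$\tau(xL)=\tau(Jx^*JR)$. So if $\mathsf E(R)$ is a scalar, then
$\mathsf E(L)$ is the same scalar. Since $M_1e=Me$, multiplying a
Pimsner--Popa basis by $h^{1/2}$ shows that every positive $h\in M_1$
occurs as $R$. Replacing the family by $(\sqrt{t_i}\,m_jv_i)$, with convex
weights $t_i$ and unitaries $v_i\in N$, keeps $R$ and brings $L$ as close
to $\mathsf E(L)$ as we wish. Taking adjoints exchanges $R$ and $L$.

Suppose that $h,k\in M_1$ are self-adjoint, $\mathsf E(h)=\mathsf E(k)=c>0$,
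and both are within $c/4$ of $c$. Choose one family with $R=h-3c/4$ and
$\|L-c/4\|\le c/8$, and another with $L=k-3c/4$ and $\|R-c/4\|\le c/8$.
Subtract both $R$'s from $h$ and both $L$'s from $k$. The remainders
satisfy the same hypotheses with $c/2$ in place of $c$. Start with $h=k=1$
and iterate.
\end{proof}

\begin{thm}[Borwein--Preiss, see {\cite[Theorem 2.5.2]{BZ}}]\label{BP}
Let $g\ge0$ be continuous on a nonempty bounded complete metric space, and
let $\eta>0$. There are points $z_1,z_2,\dots$ such that
$g+\eta\sum_{i\ge1}2^{-i}\operatorname{dist}(\cdot,z_i)^2$ attains its
minimum.
\end{thm}

\section{A Temperley--Lieb category with free generators}

In Sections 3 to 6, $N\subset M$ is extremal of index $n>4$ and
$Q=L(\mathbb F_\infty)$. Write $n=\delta^2$ and $\delta=q+q^{-1}$ with
$q>1$. The numbers $\Delta_m=(q^{m+1}-q^{-m-1})/(q-q^{-1})$ satisfy
\begin{equation}\label{dims}
q\le \Delta_{m+1}/\Delta_m\le\delta,\qquad
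\Delta_m\Delta_{m+1}-\Delta_{m-1}\Delta_{m+2}=\delta .
\end{equation}

\subsection{String calculus}
For a right Hilbert $N$-module $H$ put $HX=H\otimes_NL^2(M)$. For a right
$M$-module $H$, let $HX$ be its restriction to $N$. There are natural maps
$H\to HXX$, called \emph{cups}. In the two cases they are
$\xi\mapsto\delta^{1/2}\xi\otimes1$ and
$\xi\mapsto\delta^{-1/2}\sum\xi b_i\otimes b_i^*$, where $(b_i)$ is a
Pimsner--Popa basis. Together with their adjoints, the \emph{caps}, they
satisfy the Temperley--Lieb relations with loop value $\delta$.

Define $Y$ in the same way from $\mathbb C\subset\mathbb C^n$ with the
uniform trace. Its loop value is also $\delta$. Starting from the right
module $\Omega=L^2(N\otimes\mathbb C\ot Q)$, let $X$ and $Y$ act on the
first and second tensor factors. They commute. We obtain modules
$\Omega X^mY^l$, and we consider bounded module maps between those that are
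modules over the same algebra. A morphism $f:H\to H'$ induces
$f\otimes1_W:HW\to H'W$ for every word $W$ in $X,Y$. A \emph{TL morphism}
is a linear combination of diagrams made of $X$- and $Y$-cups and caps.

Let $\Tr_W$ be the partial trace that closes the strings of $W$ on the
right. For an endomorphism $f$ of $\Omega W$ put
$\Tr f=\delta^{-1}\tau(\Tr_Wf)$. This is a faithful normal trace, and we
set $\langle f,g\rangle=\Tr(g^*f)$. Moving final strings between source and
target with cups or caps turns a morphism into a \emph{mate}. This
operation preserves $\|\cdot\|_2$.

Let $X_m$ and $Y_l$ be the Jones--Wenzl summands of $X^m$ and $Y^l$
\cite{W}. Their dimensions are $\Delta_m$ and $\Delta_l$. A TL morphism
$X_mY_l\to X_{m'}Y_{l'}$ is a scalar if $(m,l)=(m',l')$ and is zero
otherwise. For $m'=m\pm1\ge0$ there are TL isometries
$w_{m,m'}:X_{m'}\to XX_m$ which identify $XX_m$ with
$X_{m-1}\oplus X_{m+1}$. We choose their phases so that
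\begin{equation}\label{bend}
(1_X\otimes w_{m,m'}^*)(\mathrm{cup}\otimes1_{X_m})
=\sqrt{\Delta_{m'}/\Delta_m}\;w_{m',m}.
\end{equation}
The same notation is used for $Y$.

\subsection{Free generators}
Regard the element $m_j$ of Proposition \ref{frame} as the morphism
$\nu_j:\Omega\to\Omega X^2$ of left multiplication. The mate $\bar\nu_j$ of
$\nu_j^*$ is left multiplication by $m_j^*$. Thus
$\sum\nu_j\nu_j^*=1=\sum\bar\nu_j\bar\nu_j^*$. Let $\Lambda_Z$ denote the
operation on TL diagrams that closes an initial word $Z$ on the left. For
TL morphisms $g:W\to W'$ and $g':X^2W\to X^2W'$ we have
\begin{equation}\label{contract}
\sum_j(\nu_j\otimes1)\,g\,(\nu_j^*\otimes1)=1_{X^2}\otimes g,\qquad
\sum_j(\nu_j^*\otimes1)\,g'\,(\nu_j\otimes1)=\Lambda_{X^2}(g').
\end{equation}
The first identity holds by naturality of $g$. For the second, express
$\nu_j^*$ and $\nu_j$ through $\bar\nu_j$ and $\bar\nu_j^*$, move $g'$ past
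$\bar\nu_j$ by naturality, and sum. The same identities hold for $Y$, with
$\sqrt n$ times the minimal projections of $\mathbb C^n$ in place of the
$m_j$.

For each $k\in\mathbb N$ form
$\gamma_k=\sum_j\nu_j\mathbf c_{jk}:\Omega\to\Omega X^2$, and likewise
$\gamma'_k:\Omega\to\Omega Y^2$. Here all the coefficients $\mathbf c$ are
distinct members of one free circular family in $Q$. The Fock space bound
$\|\sum\nu_j\mathbf c_j\|\le\|\sum\nu_j\nu_j^*\|^{1/2}+\|\sum\nu_j^*\nu_j\|^{1/2}$
shows that the series converge in norm, with a bound independent of $k$.

Let $\cC$ be the smallest weakly closed $*$-category that contains the TL
morphisms and the generators $\gamma_k,\gamma_k'$, and is closed under
$\otimes1_X$ and $\otimes1_Y$. It is closed under mates and partial traces.
We write $\cC(H,H')$ for its morphisms $H\to H'$.

\begin{lem}\label{noise}
Let $A=\Omega Z$ and $A'=\Omega Z'$ be modules over the same algebra, where
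$Z,Z'$ are nonempty words. There is a bounded sequence
$\zeta_k\in\cC(A',A)$ with the following property. If $W=X_mY_l$,
$W'=X_{m'}Y_{l'}$, $F\in\cC(AW,AW')$ and $G\in\cC(A'W',A'W)$, then
\[
\lim_k\Tr\big((\zeta_k^*\otimes1)F(\zeta_k\otimes1)G\big)=
\begin{cases}\Tr(F)\Tr(G)/\Delta_m\Delta_l&\text{if }W=W',\\
0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $\mathbb E=\mathrm{id}\otimes\tau_Q$. By the free Wick formula, the
expectation of a monomial in the generators and TL morphisms is a sum over
noncrossing pairings of generators with their adjoints. Each pair is
replaced by $\nu_j,\nu_j^*$, summed over $j$. Removing innermost pairs with
\eqref{contract} shows that the expectation is a TL morphism.

Choose a product
$\Omega\to\Omega Z\bar Z'$ of distinct generators, all of index at least
$k$, where $\bar Z'$ is the reversed word. Let $\zeta_k$ be $\delta^{-1/2}$
times its mate. By $\|\cdot\|_2$-approximation we may assume that $F$ and
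$G$ are polynomials in generators of index less than $k$. The generators in
$\zeta_k$ must then pair with those in $\zeta_k^*$, and these pairs
separate $F$ from $G$. By \eqref{contract},
\[
\mathbb E\big[(\zeta_k^*\otimes1)F(\zeta_k\otimes1)G\big]
=\delta^{-1}\big(1_{A'}\otimes\Lambda_Z\mathbb EF\big)\,\mathbb EG .
\]
The TL morphism $\Lambda_Z\mathbb EF:W\to W'$ vanishes unless $W=W'$. In
that case, closing the remaining strings shows that it is the scalar
$\delta\Tr(F)/\Delta_m\Delta_l$.
\end{proof}

With $W$ empty, the lemma shows that $p\,\cC(A',A)\,p'\neq0$ for all
nonzero projections $p,p'$. By comparison of projections, $\cC(A',A)$
contains a unitary whenever $\Tr1_A=\Tr1_{A'}$.

\section{Stable pairs and the second variation}

Put $O_0=\Omega Y$ and $O_1=\Omega X$, with subscripts read modulo $2$.
Then $\Tr1_{O_i}=1$. Bending both final strings gives a unitary map
$z\mapsto z^\Gamma$ from $\cC(O_0X,O_1Y)$ to $\cC(O_0Y,O_1X)$. We denote
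its inverse by $\Gamma$ too.

We consider pairs of unitaries $U\in\cC(O_0X,O_1Y)$ and
$V\in\cC(O_0Y,O_1X)$. Such pairs exist by the last remark of Section 3.
Since $O_0X=O_1Y=L^2(M\otimes\mathbb C^n\ot Q)$, the morphism $U$ is an
$n$-tuple of unitaries $u_a\in M\ot Q$. In orthonormal coordinates,
$U^\Gamma$ is the map $(y_a)\mapsto\sum u_ay_a$ from $L^2(N\ot Q)^n$ to
$L^2(M\ot Q)$. Hence
\begin{equation}\label{goal}
U^\Gamma=V\ \Longrightarrow\ (u_a)\text{ is a unitary orthonormal basis.}
\end{equation}

\begin{defn}
Let $\sigma>0$. The pair $(U,V)$ is \emph{$\sigma$-stable} if, for some
contractions $U_*,V_*$ in $\cC$, it minimizes
$\|U^\Gamma-V\|_2^2-2\sigma\re(\langle U,U_*\rangle+\langle V,V_*\rangle)$.
\end{defn}

Fix a $\sigma$-stable pair and define $\epsilon\in[0,2]$ by
$\|U^\Gamma-V\|_2^2=\delta\epsilon^2$. Put
\[
\cU_0=U,\quad\tilde\cU_0=V^\Gamma,\qquad
\cU_1=V^*,\quad\tilde\cU_1=(U^\Gamma)^*,\qquad
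D_i=\tilde\cU_i-\cU_i,\quad B_i=\re(\cU_i^*D_i).
\]
Thus $\cU_i,\tilde\cU_i:O_iX\to O_{i+1}Y$, and
\begin{equation}\label{basic}
\|D_i\|_2^2=\delta\epsilon^2,\qquad \Tr B_i=-\tfrac12\delta\epsilon^2,\qquad
2B_i+D_i^*D_i=\tilde\cU_i^*\tilde\cU_i-1 .
\end{equation}
Differentiate once and twice along $(Ue^{itx_0},e^{itx_1}V)$, with
$x_i\in\cC(O_iX,O_iX)$ self-adjoint. This gives
\begin{gather}
\|\cU_i^*D_i-B_i\|=\|D_i^*\cU_i-B_i\|\le\sigma,\label{first}\\
\|(Ux_0)^\Gamma-x_1V\|_2^2
+\sum_i\big(\Tr(x_iB_ix_i)+\sigma\|x_i\|_2^2\big)\ge0.\label{second}
\end{gather}

\subsection{The lattice}
Call $(m,l)\in\mathbb Z_{\ge0}^2$ a \emph{site} if $m+l$ is even and a
\emph{face} if $m+l$ is odd. The \emph{west, east, north} and \emph{south
corners} of a face $f=(m,l)$ are the sites $(m-1,l)$, $(m+1,l)$, $(m,l+1)$
and $(m,l-1)$. An \emph{edge} joins two sites that differ by
$(\pm1,\pm1)$. Each edge is a side of exactly two faces. Put
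$\Delta_f=\Delta_m\Delta_l$.

The site $(m,l)$ carries the module $O_mX_mY_l$, and corners with a
negative coordinate carry $0$. Using the isometries $w$, we write the
unitary $\cU_f=\cU_l\otimes1_{X_mY_l}$ as
\[
\cU_f=\begin{pmatrix}a&b\\c&d\end{pmatrix}:\
\text{west}\oplus\text{east}\longrightarrow\text{north}\oplus\text{south}.
\]
It has one entry $(\cU_f)_\mathsf e$ for each side $\mathsf e$ of $f$.
Define $\tilde\cU_f$, $D_f$ and $B_f$ in the same way, and denote the
entries of $\tilde\cU_f$ by $\tilde a,\tilde b,\tilde c,\tilde d$. We omit
the subscript $f$ when it is clear, and write $\|D\|=\max_i\|D_i\|$.

Let $f=(m,l)$ and $f'=(m',l')$ share the edge $\mathsf e$, with $l$ even.
For $z\in\cC(O_0X,O_1Y)$, applying \eqref{bend} to each of the two bent
strings gives
\begin{equation}\label{slide}
w_{m',m}^*(z^\Gamma\otimes1)w_{l',l}
=\sqrt{\Delta_f/\Delta_{f'}}\;w_{l,l'}^*(z\otimes1)w_{m,m'} .
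\end{equation}
Taking $z=U$ and $z=V^\Gamma$, we get, for any two faces $f,f'$ sharing an
edge $\mathsf e$,
\begin{equation}\label{edge}
(\tilde\cU_f)_\mathsf e=\sqrt{\Delta_{f'}/\Delta_f}\;\big((\cU_{f'})_\mathsf e\big)^* .
\end{equation}
These relations have a \emph{mirror symmetry}. It exchanges $X$ with $Y$,
$U$ with $V$, $(m,l)$ with $(l,m)$, and the face matrices with their
adjoints.

Put $A=O_1XY$. A \emph{vector} at a site is an element of
\[
\cC(A,O_mX_mY_l)\oplus\cC(O_0,O_mX_mY_l),
\]
with the Hilbert norm coming from $\Tr$. Vectors in the two summands are
said to be of the \emph{first} and \emph{second kind}. Morphisms act on
vectors by composition. Write
$\Phi\odot\Psi=\kb\Phi\Psi+\kb\Psi\Phi$. A \emph{test family} is a finitely
supported family $x=(x_f)$, in which $x_f$ is a finite sum of operators
$\Phi\odot\Psi$ on $\text{west}\oplus\text{east}$ with $\Phi$ and $\Psi$ of
different kinds. With Hilbert--Schmidt norms and inner products, put
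$\|x\|^2=\sum\|x_f\|^2$ and
\[
\cK(x)=\sum_{\mathsf e}\big\|(\cU_fx_f)_\mathsf e-\big((\cU_{f'}x_{f'})_\mathsf e\big)^*\big\|^2,
\qquad \cP(x)=\sum_f\langle B_fx_f,x_f\rangle .
\]
Here $f,f'$ are the two faces at $\mathsf e$. We call the norm appearing in
$\cK$ the \emph{mismatch} at $\mathsf e$.

\begin{prop}\label{pos}
Every test family satisfies $\cK(x)+\cP(x)+\sigma\|x\|^2\ge0$.
\end{prop}

\begin{proof}
Take $\zeta=\zeta_k\in\cC(O_0,A)$ from Lemma \ref{noise}. For $\Phi$ of the
first kind and $\Psi$ of the second, substitute $\Phi\zeta\Psi^*$ for
$\kb\Phi\Psi$ and $\Psi\zeta^*\Phi^*$ for $\kb\Psi\Phi$. This substitution,
written $y\mapsto y[\zeta]$, commutes with adjoints and with composition by
morphisms. Let $I_f=\sqrt{\Delta_f}\,\Tr_{X_mY_l}$. Then
$I_f(\Phi\zeta\Psi^*)=\sqrt{\Delta_f}\,\hat\Phi(\zeta\otimes1)\hat\Psi^*$,
where the hats denote mates. By Lemma \ref{noise},
\[
\big\langle I_f(\Phi\zeta_k\Psi^*),I_g(\Phi'\zeta_k\Psi'^*)\big\rangle
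\longrightarrow
\begin{cases}\langle\Phi,\Phi'\rangle\langle\Psi',\Psi\rangle&\text{if }f=g,\\0&\text{otherwise.}\end{cases}
\]
Inner products between terms containing $\zeta$ and terms containing
$\zeta^*$ cancel when we average over $\zeta$ and $i\zeta$. So, after
averaging and in the limit, the maps $y\mapsto I_f(y[\zeta])$ are
isometric and have orthogonal ranges.

Apply \eqref{second} to $x_i=\sum I_f(x_f[\zeta])$, the sum being over the
faces with $l\equiv i$ modulo $2$. The adjoint of $I_f$ is
$z\mapsto\sqrt{\Delta_f}\,z\otimes1$. So the adjoint of \eqref{slide} says
that $\Gamma I_f=I_{f'}$ on morphisms along the common edge. Consequently
\[
(Ux_0)^\Gamma-x_1V=\sum_\mathsf e
I_{f'}\Big(\big((\cU_fx_f)_\mathsf e-((\cU_{f'}x_{f'})_\mathsf e)^*\big)[\zeta]\Big),
\]
where $f$ is the face at $\mathsf e$ with $l$ even. Now average and let
$k\to\infty$.
\end{proof}

\subsection{Test families on two diagonals}
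Let $f_j$ and $g_j$ be faces with $f_{j+1}=f_j+(1,1)$ and
$g_j=f_j+(1,-1)$. Entries at $f_j$ are written $a_j,\dots,d_j$, and entries
at $g_j$ are primed. Suppose we are given
\begin{itemize}
\item vectors $r_j$ and $\chi_j$ at the west and east corners of $f_j$, and
$s_j$ at the south corner of $g_j$, all of one kind;
\item vectors $\varphi_j$ and $\psi_j$ of the other kind at the south
corner of $f_j$.
\end{itemize}
The east and south corners of $f_j$ are the north and west corners of
$g_j$. Write $\cU_{f_j}(r_j,\chi_j)=(r_j^+,u_j)$ and
$\cU_{g_j}^*(\chi_j,s_j)=(u_j',s_j^+)$, and put
\begin{equation}\label{test}
x_{f_j}=(r_j,\chi_j)\odot\cU_{f_j}^*(0,\varphi_j),\qquad
x_{g_j}=(\psi_j,0)\odot\cU_{g_j}^*(\chi_j,s_j).
\end{equation}
Omitting the index $j$, we have
\begin{equation}\label{entries}
\begin{aligned}
\cU_fx_f&=\begin{pmatrix}\kb{r^+}{c^*\varphi}&\kb{r^+}{d^*\varphi}\\
\kb\varphi r+\kb u{c^*\varphi}&\kb u{d^*\varphi}+\kb\varphi\chi\end{pmatrix},\\
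\cU_gx_g&=\begin{pmatrix}\kb{a'\psi}{u'}+\kb\chi\psi&\kb{a'\psi}{s^+}\\
\kb s\psi+\kb{c'\psi}{u'}&\kb{c'\psi}{s^+}\end{pmatrix}.
\end{aligned}
\end{equation}
In $\cK$, the $(1,2)$ entry at a face is compared with the adjoint of the
$(2,1)$ entry at the next face of its diagonal. The $(2,2)$ entry at $f_j$
is compared with the adjoint of the $(1,1)$ entry at $g_j$. The two
remaining entries are compared with $0$.

\section{A first bound on the defect}

From now on $C$ denotes an absolute constant, which may change from line to
line, and $q$ exceeds a sufficiently large absolute constant.

For a vector $v$ of one kind at the site $(m,l)$, let $T(v)$ be
$\sqrt{\Delta_m}$ times the mate obtained by moving $X_m$ to the source.
Call $v$ \emph{flat} if the operator norm of $T(v)$ satisfies
$\|T(v)\|^2\le\Delta_m/\Delta_l$. A flat vector sees only the average size
of $D$.

\begin{lem}\label{flat}
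If $v$ is at the west corner of a face, then $\|T(av)\|\le\|T(v)\|$. If $v$
is flat and is at the indicated corner of a face, then
\begin{align*}
\text{west:}&\quad\|D(v,0)\|\le\sqrt2\,\epsilon,\quad\|D^*\cU(v,0)\|\le\sqrt2\,\epsilon;\\
\text{east:}&\quad\|D(0,v)\|\le\delta\epsilon;\\
\text{north:}&\quad 0\le\epsilon^2-\|D^*(v,0)\|^2\le\|D\|^2(1-\|v\|^2).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{bend}, $T(av)$ is the restriction of
$w_{l,l+1}^*(\cU_l\otimes1_{Y_l})(T(v)\otimes1_X)$ to the summand $X_{m+1}$
of $X_mX$. This proves the first claim.

Flatness says that $P=\Tr_{X_m}(vv^*)\le\Delta_l^{-1}$, so
$\Tr_{Y_l}P\le1$. For any $F$ with source $O_mX$, \eqref{bend} gives
\[
\sum_{m'=m\pm1}\frac{\Delta_{m'}}{\Delta_m}\|(F\otimes1)w_{m',m}v\|^2
=\Tr\big(\Tr_X(F^*F)\,\Tr_{Y_l}P\big)\le\|F\|_2^2 .
\]
With \eqref{dims} and \eqref{basic}, this gives the west and east bounds.
For the north bound, let $G$ be the compression of $DD^*\otimes1_{Y_{l-1}}$
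to $O_mY_l$. Then $\Tr G=\Delta_l\epsilon^2$ and
$\|D^*(v,0)\|^2=\Tr(GP)$. So the difference in question is
$\Tr(G(\Delta_l^{-1}-P))$, and $\Delta_l^{-1}-P$ is positive with trace
$1-\|v\|^2$.
\end{proof}

Take $f_j=(j,j+1)$ and $g_j=(j+1,j)$ for $j\ge0$. Put
$\mu_j=(\delta/\Delta_j\Delta_{j+1})^{1/2}$ and
$\theta_j=\mu_{j+1}/\mu_j$, so that $\mu_0=1$ and $\theta_j\le1/q$. By
\eqref{edge} and \eqref{dims},
\begin{equation}\label{rel}
\begin{gathered}
\tilde a_j'=d_j^*,\qquad a_j'=\tilde d_j^*,\qquad
\|\tilde a_j\|^2\le1-\mu_j^2,\qquad\|\tilde d_j'\|\le1,\\
\tilde c_{j+1}=\theta_jb_j^*,\qquad c_{j+1}=\theta_j\tilde b_j^*.
\end{gathered}
\end{equation}
The second line also holds with primes.

\subsection{The vectors of the first kind}
The site $(1,1)$ carries $A$. Let $\chi_0=1_A/\delta$, a unit vector there,
and let $\chi_j=0$ for $j\ge1$. Put $r_0=s_0=0$, $r_{j+1}=r_j^+$,
$s_{j+1}=s_j^+$ and $\Phi_j=(r_j,\chi_j)$.

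\begin{lem}\label{outer}
For $j\ge0$, with $p_j=\langle B_{f_j}\Phi_j,\Phi_j\rangle$, we have
\[
\|u_j\|\le q^{-\max(j,1)}+\frac{2\epsilon}q,\quad
\|u_j-u_j'\|\le\frac{C\epsilon}q,\quad
p_j\le\frac{\epsilon}{q^{j+1}}+\frac{\epsilon^2}{q^2},\quad
|p_j|\le\sqrt2\,\epsilon .
\]
The mirror images of these bounds hold for $u'_j$ and
$\cU_{g_j}^*(\chi_j,s_j)$.
\end{lem}

\begin{proof}
The vector $r_j$ lies at $(j-1,j+1)$ and
$\|T(r_j)\|\le\|T(r_1)\|\le1/\delta$, so it is flat. Hence
\begin{equation}\label{dom}
\|D^*\cU\Phi_j\|\le\sqrt2\,\epsilon,\qquad
\|(\tilde b_j-b_j)^*r_{j+1}\|\le\epsilon .
\end{equation}
For $j=0$ the first bound comes directly from \eqref{basic}, as does
$p_0=-\epsilon^2/2$. Also $\|u_0\|=1/\delta$. The first bound in
\eqref{dom} gives $|p_j|\le\sqrt2\epsilon$.

We show by induction that for $j\ge1$
\begin{equation}\label{ind}
\|\tilde c_jr_j\|\le\mu_j\|r_j\|+\epsilon/q,\qquad
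\|u_j\|\le\mu_j\|r_j\|+2\epsilon/q .
\end{equation}
Since $u_j=c_jr_j$, the first inequality implies the second by \eqref{rel}
and \eqref{dom}. For $j=1$ the first holds because
$\|\tilde c_1\|\le\theta_0=\mu_1$. Next, $r_{j+1}=a_jr_j$ gives
$\|a_j^*r_{j+1}\|\,\|r_j\|\ge\|r_{j+1}\|^2$. Therefore, unless $r_j=0$,
\[
\|b_j^*r_{j+1}\|^2=\|r_{j+1}\|^2-\|a_j^*r_{j+1}\|^2
\le\|r_{j+1}\|^2\,\|u_j\|^2/\|r_j\|^2 .
\]
So $\|\tilde c_{j+1}r_{j+1}\|\le\mu_{j+1}\|r_{j+1}\|+2\epsilon/q^2$, which
completes the induction. By \eqref{basic}, \eqref{rel} and \eqref{ind},
\[
2p_j\le\|\tilde a_jr_j\|^2+\|\tilde c_jr_j\|^2-\|r_j\|^2
\le2\mu_j\epsilon/q+\epsilon^2/q^2 .
\]

It remains to compare $u_j$ with $u_j'$. Let $\approx$ mean equality up to
a vector of norm at most $C\epsilon$. The second component of
$\tilde\cU^*\cU\Phi_j\approx\Phi_j$ reads
$u_{j+1}/\theta_j+a_j'u_j\approx\chi_j$. The mirror image of \eqref{dom}
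gives
\[
u'_{j+1}/\theta_j=\tilde b_j's_{j+1}\approx b_j's_{j+1}=\chi_j-a_j'u_j'.
\]
Thus $\|u_{j+1}-u_{j+1}'\|\le q^{-1}(\|u_j-u_j'\|+C\epsilon)$. Finally
$u_0-u_0'=(\tilde a_0'-a_0')^*/\delta$. This has norm at most
$\sqrt2\epsilon/\delta$, by Lemma \ref{flat} for the flat vector $1_{O_0}$.
\end{proof}

\subsection{The vectors of the second kind}
Let $h\in\cC(O_0,O_0)$ with $\|h\|_2=1$. Put $\psi_0=\varphi_0=h$,
$\psi_{j+1}=a_j'\psi_j$ and $\varphi_{j+1}=d_j^*\varphi_j$. Let
\[
\alpha_j=\|B_{g_j}(\psi_j,0)\|,\qquad\lambda_j=\|c_j'\psi_j\|,
\]
and let $\bar\alpha_j,\bar\lambda_j$ be the mirror quantities for
$\varphi_j$. Here $\lambda_0=0$, and we put $\lambda_{-1}=0$.

By \eqref{rel}, the $(1,1)$ entry of the last identity in \eqref{basic} at
$g_j$ is
\begin{equation}\label{key}
2B_{11}+(D^*D)_{11}=\tilde c_j'^*\tilde c_j'-c_jc_j^* .
\end{equation}
Unitarity gives $b'^*a'=-d'^*c'$, so
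$\|\tilde c_j'\psi_j\|\le\lambda_{j-1}$. With \eqref{first} this yields
\begin{equation}\label{gain}
\langle B_{g_j}(\psi_j,0),(\psi_j,0)\rangle
\le-\tfrac14\alpha_j^2+\sigma^2+\lambda_{j-1}^2 .
\end{equation}
The second component of $D^*\cU(\psi_j,0)$ is
$\tilde b_j'^*\psi_{j+1}+\tilde d_j'^*c_j'\psi_j$. So \eqref{rel} and
\eqref{first} give
\begin{equation}\label{loss}
\lambda_{j+1}\le q^{-1}\big(\lambda_j+\|D^*\cU(\psi_j,0)\|\big)
\le q^{-1}(\lambda_j+\alpha_j+\sigma).
\end{equation}
Finally
$\psi_{j+1}-\varphi_{j+1}=(a_j'-\tilde a_j')\psi_j+d_j^*(\psi_j-\varphi_j)$,
so
\begin{equation}\label{drift}
\|\psi_{j+1}-\varphi_{j+1}\|\le\min\Big(2,\sum_{i\le j}(\alpha_i+\sigma)\Big).
\end{equation}

\begin{prop}\label{half}
If $q$ is large enough and $\sigma\le1/4$, then $\epsilon\le C\sigma^{1/2}$
and $\|D\|\le C\delta\sigma^{1/4}$.
\end{prop}

\begin{proof}
Put $\rho=\sqrt\sigma+\epsilon/q\le1$, $L=\lceil1/\rho\rceil$ and
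$t_j=\max(0,1-j/2L)$. Let $x$ be the family \eqref{test} for the vectors
above, with the terms of index $j$ multiplied by $t_j$. Put
$G=\sum t_j^2(\alpha_j^2+\bar\alpha_j^2)$. Since $t_j$ decreases,
\eqref{loss} gives
\begin{equation}\label{sumloss}
\sum t_j^2(\lambda_j^2+\bar\lambda_j^2)\le Cq^{-2}(G+\rho).
\end{equation}

We read the mismatches from \eqref{entries}. Between the faces of index
$j-1$ and $j$ on a diagonal, the mismatch is at most
$L^{-1}+t_j(\lambda_j+\bar\lambda_j)$. On an outer edge it is at most
$t_j(\lambda_j+\bar\lambda_j)$. Between $f_j$ and $g_j$ the terms
containing $\chi_j$ cancel. By Lemma \ref{outer} and \eqref{drift}, the
mismatch there is at most
\[
t_j\big(\|u_j-u_j'\|+\|u_j\|\,\|\psi_{j+1}-\varphi_{j+1}\|\big)
\le C\epsilon/q+q^{-\max(j,1)}\sum_{i\le j}t_i(\alpha_i+\sigma).
\]
Only indices $j\le2L$ contribute, so $\cK(x)\le C(\rho+q^{-2}G)$.

A term $\Phi\odot\Psi$ contributes
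$\langle B\Phi,\Phi\rangle\|\Psi\|^2+\langle B\Psi,\Psi\rangle\|\Phi\|^2$
to $\cP$. All our vectors have norm at most $1$. For $j\le2L$,
\[
\|\Phi_j\|^2=1-\sum_{i<j}\|u_i\|^2\ge1-Cq^{-2}-CL\epsilon^2q^{-2}\ge\tfrac12,
\]
because $L\epsilon/q\le2$ and $\epsilon\le2$. The same holds for the mirror
vectors. So \eqref{gain}, \eqref{sumloss} and Lemma \ref{outer} give
$\cP(x)\le-G/8+C(\rho+q^{-2}G)$. Also $\sigma\|x\|^2\le C\rho$. For large
$q$, Proposition \ref{pos} now forces
\begin{equation}\label{xbound}
G\le C\rho,\qquad\cK(x)+\sigma\|x\|^2\le C\rho,\qquad\cP(x)\le C\rho .
\end{equation}

Let $\hat D:O_0\to O_1XY$ be the mate of $D_0$. It is also the mate of
$-D_1^*$. We have
$\delta^{-1/2}\|\hat Dh\|_2=\|D_{g_0}(h,0)\|\le\alpha_0+\sigma\le C\sqrt\rho$.
Since $h$ is arbitrary, $\|\hat D\|\le C\sqrt{\delta\rho}$. Caps have norm
$\sqrt\delta$, so $\|D\|\le C\delta\sqrt\rho$.

Now take $h=1$. Every $\psi_j$ is flat, and
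$1-\|\psi_{j+1}\|^2=\sum_{i\le j}\lambda_i^2$. Moreover
$\|D^*(\psi_{j+1},0)\|\le\alpha_j+\sigma+\|D\|\lambda_j$ at $g_j$. The
north bound of Lemma \ref{flat} therefore gives
\begin{equation}\label{lower}
\epsilon\le\alpha_j+\sigma+2\|D\|\Big(\sum_{i\le j}\lambda_i^2\Big)^{1/2}.
\end{equation}
By \eqref{xbound}, some $j\le L$ has $\alpha_j\le C\rho$. By
\eqref{sumloss}, the sum in \eqref{lower} is then at most $C\rho/q^2$.
Hence $\epsilon\le C\rho=C\sqrt\sigma+C\epsilon/q$. For large $q$ this
gives $\epsilon\le C\sqrt\sigma$ and $\rho\le2\sqrt\sigma$.
\end{proof}

\section{Improving the exponent}

The family $x$ just used is almost null for the positive form of
Proposition \ref{pos}, so it is almost orthogonal to every other family for
that form. We now construct a second family whose pairing with $x$ detects
$\epsilon$.

\begin{thm}\label{main}
There is an absolute constant $n_0$ such that for each $n\ge n_0$ there are
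$K,\sigma_0>0$ with the following property. Every $\sigma$-stable pair with
$\sigma\le\sigma_0$ satisfies $\epsilon\le K\sigma^{9/16}$.
\end{thm}

\begin{proof}
Fix a large $q$, and let $\sigma$ be small in terms of $q$. Constants in
$O(\cdot)$ may depend on $q$, while $C$ remains absolute. We may assume
$\epsilon\ge\sigma^{9/16}$. Keep the notation of Section 5, with $h=1$, and
put
\[
\beta=\sigma^{1/4},\qquad\ell=\beta^{-1/2},\qquad j_0=\lfloor q^{-2}\beta^{-2}\rfloor .
\]
Then $\|D\|\le C\delta\beta$ and $2j_0\le L$. In particular $t_j\ge1/2$ for
$j\le2j_0$.

\smallskip\noindent\emph{Step 1: the size of $B_{21}\psi_j$.}
Flatness and \eqref{loss} give $\lambda_j\le C\epsilon/q$. For $j\le2j_0$
the last term of \eqref{lower} is therefore at most $C\epsilon/q$, and so
$\alpha_j\ge0.9\,\epsilon$.

By \eqref{rel}, $c_{j+1}^*\psi_{j+1}=\theta_j\tilde b_j\psi_{j+1}$. Lemma
\ref{flat} gives $\|(\tilde b_j-b_j)\psi_{j+1}\|\le\delta\epsilon$ and
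$\|\psi_{j+1}-d_j^*\psi_j\|\le\sqrt2\epsilon$. Since
$b_jd_j^*=-a_jc_j^*$, we obtain
$\|c_{j+1}^*\psi_{j+1}\|\le q^{-1}\|c_j^*\psi_j\|+C\epsilon$. As $c_0=0$,
it follows that $\|c_j^*\psi_j\|\le C\epsilon$. Now \eqref{key} shows that,
for every vector $R$ at the west corner of $g_j$,
\begin{equation}\label{B11}
|\langle B_{11}\psi_j,R\rangle|
\le C\epsilon\big(\|D\|\,\|R\|+\|\tilde c_j'R\|+\|c_j^*R\|\big).
\end{equation}
Here $\|\tilde c'_j\|\le1/q$ and $\|c_j\|\le1/q+\|D\|$. So
$\|B_{11}\psi_j\|\le C\epsilon/q$, and hence
$\|B_{21}\psi_j\|\ge\epsilon/2$ for $j\le2j_0$. Put
$\kappa_j=B_{21}\psi_j/\|B_{21}\psi_j\|$. This is a unit vector of the
second kind at the east corner of $g_j$.

\smallskip\noindent\emph{Step 2: the second family.}
From now on $j_0\le j\le2j_0$. Let $k_j=(j+2,j-1)$, and mark the entries at
$k_j$ with double primes. Since $q^{-j}$ and $\|D\|$ are $O(\beta)$,
\eqref{edge} gives, in operator norm,
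\begin{equation}\label{approx}
a_j''=d_j'^*+O(\beta),\quad c_{j+1}'=q^{-1}b_j'^*+O(\beta),\quad
c_{j+1}''=q^{-1}b_j''^*+O(\beta).
\end{equation}
Put $\vartheta=1-1/\ell$ and $R_{j_0}=S_{j_0}=0$, and define
\begin{align*}
\cU_{g_j}(R_j,\kappa_j)&=(R_j^+,v_j),&R_{j+1}&=\vartheta R_j^+,\\
\cU_{k_j}^*(\kappa_j,S_j)&=(v_j',S_j^+),&S_{j+1}&=\vartheta S_j^+ .
\end{align*}
By unitarity $\|R_{j+1}\|^2\le\vartheta^2(\|R_j\|^2+1)$, so
$\|R_j\|^2\le\ell$. Likewise $\|S_j\|^2\le\ell$. By \eqref{approx},
\begin{align*}
c_{j+1}'R_{j+1}&=\vartheta q^{-1}(\kappa_j-d_j'^*v_j)+O(\beta\sqrt\ell),\\
c_{j+1}''^*S_{j+1}&=\vartheta q^{-1}(\kappa_j-d_j'^*v_j')+O(\beta\sqrt\ell).
\end{align*}
Also $v_j=c_j'R_j+d_j'\kappa_j$ and
$v_j'=c_j''^*S_j+d_j'\kappa_j+O(\beta)$. Induction gives
\begin{equation}\label{v}
\|c_j'R_j\|\le3/q,\qquad\|v_j\|\le1+3/q,\qquad\|v_j-v_j'\|=O(\beta\sqrt\ell).
\end{equation}

Let $y$ be the family \eqref{test} on the diagonals $g_j,k_j$, with
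$(R_j,\kappa_j,S_j)$ in place of $(r_j,\chi_j,s_j)$, and with the vector
$s_j$ of Section 5 in place of both $\varphi_j$ and $\psi_j$. We have
$d_j'^*s_j=s_{j+1}$, and $\|c_j'^*s_j\|=\|u_j'\|=O(\beta)$ by Lemma
\ref{outer}. Hence $a_j''s_j=s_{j+1}+O(\beta)$ and
$\|c_j''s_j\|^2=\|s_j\|^2-\|a_j''s_j\|^2=O(\beta)$.

By \eqref{entries} and \eqref{v}, each squared mismatch of $y$ is
$O(\ell^{-1}+\beta\ell)=O(\beta^{1/2})$. The only exceptions are the two
final edges, where it is $O(\ell)$. Each face contributes $O(\beta\ell)$ to
$|\cP(y)|+\sigma\|y\|^2$. There are $O(\beta^{-2})$ faces, so
\begin{equation}\label{ybound}
\cK(y)+|\cP(y)|+\sigma\|y\|^2=O(\beta^{-3/2}).
\end{equation}

\smallskip\noindent\emph{Step 3: the pairing.}
Let $\cP(x,y)$ be the real bilinear form associated with $\cP$. The
supports of $x$ and $y$ meet only at the faces $g_j$. There
$x_{g_j}=t_j(\psi_j,0)\odot\Psi_j$ and $y_{g_j}=(R_j,\kappa_j)\odot\Psi_j$,
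with the same vector $\Psi_j=\cU_{g_j}^*(0,s_j)$. Thus
\[
\cP(x,y)=\sum_jt_j\re\Big[\big(\|B_{21}\psi_j\|+\langle B_{11}\psi_j,R_j\rangle\big)\|\Psi_j\|^2
+\langle B\Psi_j,\Psi_j\rangle\langle R_j,\psi_j\rangle\Big].
\]
By \eqref{v}, $\|\tilde c_j'R_j\|\le C/q$. By \eqref{key},
$\|c_j^*R_j\|^2\le\|\tilde c_j'R_j\|^2+O(\beta\ell)$. So \eqref{B11} gives
$|\langle B_{11}\psi_j,R_j\rangle|\le C\epsilon/q$. Next, unitarity of
$\cU_{g_j}$ gives
\[
\langle R_{j+1},\psi_{j+1}\rangle
=\vartheta\big(\langle R_j,\psi_j\rangle-\langle v_j,c_j'\psi_j\rangle\big).
\]
Hence $|\langle R_j,\psi_j\rangle|\le C\ell\epsilon=O(\beta^{3/2})$. Recall
that $|\langle B\Psi_j,\Psi_j\rangle|\le\sqrt2\epsilon$ and
$\|\Psi_j\|^2\ge1/2$. For large $q$ and small $\sigma$ we conclude that
\[
\cP(x,y)\ge j_0\,\epsilon/16 .
\]

On the other hand, $\cP$ is the difference of the nonnegative forms
$\cK+\cP+\sigma\|\cdot\|^2$ and $\cK+\sigma\|\cdot\|^2$. Both are
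$O(\beta^2)$ at $x$ by \eqref{xbound}, and $O(\beta^{-3/2})$ at $y$ by
\eqref{ybound}. The Cauchy--Schwarz inequality gives
$\cP(x,y)=O(\beta^{1/4})$. Therefore
$\epsilon=O(\beta^{9/4})=O(\sigma^{9/16})$.
\end{proof}

\section{Existence of bases and applications}

\subsection{Proof of Theorem A}
Since $L(\mathbb F_\infty)\subset L(\mathbb F_2)$, we may take
$Q=L(\mathbb F_\infty)$. The pairs of unitaries $(U,V)$ form a nonempty
bounded complete metric space for $\|\cdot\|_2$. Put
$\mathcal E=\|U^\Gamma-V\|_2^2$ and apply Theorem \ref{BP} to
$\mathcal E^{1/9}$. All the pairs have the same norm, so we obtain a
minimizer of
\[
\mathcal E^{1/9}-2\eta\re\big(\langle U,U_*\rangle+\langle V,V_*\rangle\big),
\]
where $U_*,V_*$ are countable convex combinations of unitaries.

Suppose that the value $\mathcal E_0$ of $\mathcal E$ at this minimizer is
positive. By concavity,
\[
\mathcal E^{1/9}\le\mathcal E_0^{1/9}+\tfrac19\mathcal E_0^{-8/9}(\mathcal E-\mathcal E_0).
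\]
So the minimizer is $\sigma$-stable with $\sigma=9\eta\mathcal E_0^{8/9}$.
As $\mathcal E_0\le4\delta$, Theorem \ref{main} applies when $\eta$ is
small, and gives
\[
\mathcal E_0\le\delta K^2\sigma^{9/8}=\delta K^2(9\eta)^{9/8}\mathcal E_0 .
\]
For small $\eta$ this is impossible. Hence $\mathcal E_0=0$, and
\eqref{goal} provides a unitary orthonormal basis.

To get a cyclic basis, take a downward basic construction
$N_{-1}\subset N\subset M$ with Jones projection $e_0\in M$. We have just
shown that $N_{-1}\ot Q\subset N\ot Q$ has a unitary orthonormal basis
$(u_a)$. The projections $p_a=u_ae_0u_a^*$ add up to $1$ and satisfy
$E_{N\ot Q}(p_a)=1/n$. So $w=\sum_a e^{2\pi ia/n}p_a$ satisfies $w^n=1$ and
$E_{N\ot Q}(w^k)=0$ for $0<k<n$.\qed

\subsection{Proof of Theorem B}
Theorem A gives (i)$\Rightarrow$(ii). Unitaries of $M^\omega$ lift to
sequences of unitaries, so (iii) and (iv) are equivalent.

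For any unitaries $u_1,\dots,u_n\in M$,
\[
\big\|1-nE_{M'\cap M_1}(e)\big\|_2^2\le\Big\|1-\sum_au_aeu_a^*\Big\|_2^2
=\frac1n\sum_{a\ne b}\|E_N(u_a^*u_b)\|_2^2 .
\]
This proves (iii)$\Rightarrow$(i). It also proves (ii)$\Rightarrow$(i),
because tensoring with a factor does not change $E_{M'\cap M_1}(e)$.

It remains to prove (i)$\Rightarrow$(iii). For each $k$, choose matrix
units in $N$ and write
\[
(N\subset M)=(N^{(k)}\subset M^{(k)})\otimes\mathbb M_{k!}.
\]
The ultraproduct $\mathcal N\subset\mathcal M$ of the inclusions
$N^{(k)}\subset M^{(k)}$ has index $n$. Its basic construction and relative
commutants are the ultraproducts of those of its terms (compare
\cite[\S1]{PP1}), so it is extremal. By Theorem A,
$\mathcal N\ot L(\mathbb F_2)\subset\mathcal M\ot L(\mathbb F_2)$ has a
unitary orthonormal basis.

The factor $L(\mathbb F_2)$ embeds in $R^\omega$, where $R$ is the
hyperfinite II$_1$ factor. This embeds $\mathcal M\ot L(\mathbb F_2)$ in
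$(\mathcal M\ot R)^\omega$, compatibly with the expectations. So, given
$\eta>0$, there are unitaries as in (iii) for
$\mathcal N\ot R\subset\mathcal M\ot R$. By approximation there are such
unitaries for
$\mathcal N\otimes\mathbb M_d\subset\mathcal M\otimes\mathbb M_d$, for some
$d$. Lifting them, we get such unitaries for
$N^{(k)}\otimes\mathbb M_d\subset M^{(k)}\otimes\mathbb M_d$, for some
$k\ge d$. Since $d$ divides $k!$, this inclusion sits inside $N\subset M$
compatibly with the expectations. This proves (iii).\qed

\begin{rem}
The size of the index is used only to absorb terms of order $1/q$ in
Sections 5 and 6. The factor $Q$ is used only to construct a category
satisfying Lemma \ref{noise}. We do not know whether either restriction can
be removed.
\end{rem}

\end{document}
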